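\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\iM}[1]{\int_{\M}{#1}\,dv_g}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\T}{\mathrm T}
\DeclareMathOperator{\Div}{div}

\title[Rigidity for the Onofri inequality]{A short proof of rigidity for the Onofri inequality on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolbeault, Esteban and Jankowiak proved that the Euler-Lagrange equation of the Moser-Trudinger-Onofri inequality on a closed surface has only constant solutions when its parameter lies below a non-local threshold. We obtain their theorem by taking the divergence of the tensor which defines the threshold and integrating by parts once. No change of unknown and no auxiliary function are needed. The computation also shows that rigidity persists at the threshold, except on the round sphere.
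\end{abstract}

\maketitle

Throughout this note, $(\M,g)$ is a smooth closed connected Riemannian surface, with volume element $dv_g$, Laplace-Beltrami operator $\Delta$ and Ricci tensor $\Ric$. We write $\mathrm A:\mathrm B$ for the scalar product of two $2$-tensors and $\|\mathrm A\|$ for the associated norm. Given a function $u$ with Hessian $\mathrm Hu$, let
\[
\mathrm Lu:=\mathrm Hu-\tfrac12\,\Delta u\,g\,,\quad
\mathrm M[u]:=\nabla u\otimes\nabla u-\tfrac12\,|\nabla u|^2\,g\,,\quad
\T[u]:=\mathrm Lu-\tfrac12\,\mathrm M[u]\,.
\]
Thus $\T[u]$ is the trace free part of $\mathrm Hu-\frac12\,\nabla u\otimes\nabla u$. Set
\begin{equation}\label{LambdaStar}
\lambda_\star:=\inf_u\frac{\displaystyle\iM{\Big[\|\T[u]\|^2+\Ric(\nabla u,\nabla u)\Big]\,e^{-u/2}}}{\displaystyle\iM{|\nabla u|^2\,e^{-u/2}}}\,,
\end{equation}
where $u$ runs over the non-constant functions in $\mathrm H^2(\M)$. Our purpose is to give a short proof of the following result of J.~Dolbeault, M.J.~Esteban and G.~Jankowiak, \cite[Theorem~1]{DEJ}.

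\begin{Thm}\label{Thm:Rigidity}
If $0<\lambda<\lambda_\star$, then every smooth solution of
\begin{equation}\label{EL}
-\,\tfrac12\,\Delta u+\lambda=e^u
\end{equation}
is constant.
\end{Thm}

No sign condition is imposed on the curvature. The endpoint, which is not covered by \cite[Theorem~1]{DEJ}, can be handled with little extra work.

\begin{Prop}\label{Prop:Endpoint}
If $\lambda=\lambda_\star>0$ and \eqref{EL} has a non-constant smooth solution, then $\M$ is isometric to the round sphere of curvature $\lambda_\star$.
\end{Prop}

When $\M$ has area $1$, Eq.~\eqref{EL} is associated with the Moser-Trudinger-Onofri inequality
\begin{equation}\label{Onofri}
\mathcal F_\lambda[u]:=\frac14\iM{|\nabla u|^2}+\lambda\iM u-\lambda\,\log\left(\iM{e^u}\right)\ge0\quad\forall\,u\in\mathrm H^1(\M)\,.
\end{equation}
See \cite{Onofri} for the sphere and \cite{DEJ2} for a survey. Let $\lambda_1$ be the lowest positive eigenvalue of $-\Delta$.

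\begin{Cor}\label{Cor:Onofri}
Suppose that $\M$ has area $1$ and $\lambda_\star>0$. Then $\lambda_\star\le\lambda_1/2$, and \eqref{Onofri} holds for $0<\lambda\le\min\{4\pi,\lambda_\star\}$. If $\lambda_\star<\min\{4\pi,\lambda_1/2\}$, then \eqref{Onofri} also holds for some $\lambda>\lambda_\star$.
\end{Cor}

This contains \cite[Corollary~2]{DEJ}, which is stated with $\min\{1,\lambda_\star\}$. The number $4\pi$ is the Moser-Trudinger threshold for a metric of area $1$.

The proof of Theorem~\ref{Thm:Rigidity} in \cite{DEJ} follows the method of M.-F.~Bidaut-V\'eron and L.~V\'eron, \cite{BVV}. The equation is tested against a second order multiplier, two further integral identities eliminate the terms $(\Delta u)^2$ and $\Delta u\,|\nabla u|^2$, and what remains is recognized as a square. The shortest earlier route that we know of is the \emph{$P$-function} method. It was used for related equations by X.~Wang in \cite{Wang17} and \cite[Section~2]{Wang21}, by G.~Ciraolo, A.~Farina and C.C.~Polvara in \cite[Section~2]{CFP}, and by X.~Cai and A.~Shouman in \cite[Section~2]{CS}. These authors work with pointwise curvature assumptions, but their computation can be adapted to \eqref{LambdaStar}. We compare it with ours in Remark~\ref{Rem:P}.

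Our proof rests on the fact that, for a solution, the exponential cancels in $\Div\T[u]$ and leaves an expression which is linear in $\nabla u$. The ingredients are classical. The idea of pairing the divergence of a trace free tensor with a suitable gradient is due to M.~Obata, \cite{Obata71}. He used the trace free Ricci tensor, which vanishes on a surface. Up to a factor, $\T[u]$ is the Schwarzian tensor of B.~Osgood and D.~Stowe, \cite{OS}. For a flat metric and $\lambda=0$, identity~\eqref{Key} below is the well-known holomorphy of $u_{zz}-\frac12\,u_z^2$ for Liouville's equation: see F.~Hang and X.~Wang, \cite{HW}, and \cite[Section~2]{CS}, where a real form of it is used to treat boundary terms. The analogous tensor and weight also appear in the work of X.-N.~Ma, T.~Wu and X.~Zhou on a fourth order equation in dimension four, \cite[Section~3]{MWZ}. What we add is the observation that Theorem~\ref{Thm:Rigidity} requires nothing but this identity, and the variational argument which gives Proposition~\ref{Prop:Endpoint}.

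Section~\ref{Sec:Rigidity} contains the entire proof of Theorem~\ref{Thm:Rigidity}. Proposition~\ref{Prop:Endpoint} and Corollary~\ref{Cor:Onofri} are deduced in Sections~\ref{Sec:Endpoint} and~\ref{Sec:Onofri}, without the nonlinear flow of \cite{DEJ}. The separate results of that paper on the circle and on the weighted plane are not considered here.

\section{Proof of Theorem~\texorpdfstring{\ref{Thm:Rigidity}}{1}}\label{Sec:Rigidity}

\subsection*{Preliminaries}
For any smooth function $u$, Ricci's commutation formula $\Div\mathrm Hu=\nabla\Delta u+\Ric\,\nabla u$ and the product rule $\Div(\nabla u\otimes\nabla u)=\Delta u\,\nabla u+\frac12\,\nabla|\nabla u|^2$ read
\begin{equation}\label{Div}
\Div\mathrm Lu=\tfrac12\,\nabla\Delta u+\Ric\,\nabla u\,,\qquad\Div\mathrm M[u]=\Delta u\,\nabla u\,.
\end{equation}

\subsection*{A divergence identity}
Let $u$ solve \eqref{EL}. Inserting $\frac12\,\Delta u=\lambda-e^u$ in \eqref{Div} gives
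\begin{equation}\label{Key}
\Div\T[u]=\nabla(\lambda-e^u)+\Ric\,\nabla u-(\lambda-e^u)\,\nabla u=\Ric\,\nabla u-\lambda\,\nabla u\,.
\end{equation}

\subsection*{An integration by parts}
The covariant derivative of the vector field $e^{-u/2}\,\nabla u$ is $e^{-u/2}\,\big(\mathrm Hu-\frac12\,\nabla u\otimes\nabla u\big)$, whose trace free part is $e^{-u/2}\,\T[u]$. Since $\T[u]$ is trace free, testing \eqref{Key} against this field yields
\begin{equation}\label{Integral}
-\iM{\|\T[u]\|^2\,e^{-u/2}}=\iM{\Big[\Ric(\nabla u,\nabla u)-\lambda\,|\nabla u|^2\Big]\,e^{-u/2}}\,.
\end{equation}
If $u$ is not constant, this says that its quotient in \eqref{LambdaStar} equals $\lambda$. Hence $\lambda\ge\lambda_\star$, and Theorem~\ref{Thm:Rigidity} is proved.\qed

\begin{Rem}\label{Rem:P}
To reach \eqref{Integral} by the $P$-function method, one rewrites \eqref{EL} in terms of $v=e^{-u/2}$ and introduces a function with two expressions,
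\begin{equation}\label{P}
P:=\frac{|\nabla v|^2+\lambda\,v^2+1}v=\Delta v+2\,\lambda\,v\,.
\end{equation}
One then expands $\Delta(v\,P)$ using Bochner's formula, splits $\|\mathrm Hv\|^2$, and cancels terms by means of the second expression, to find
\[
v\,\Delta P=2\,\Big[\|\mathrm Lv\|^2+\Ric(\nabla v,\nabla v)-\lambda\,|\nabla v|^2\Big]\,.
\]
Finally one divides by $v$, integrates, and converts the result back to $u$. The final identity is the same, but the proof above dispenses with the change of unknown, with $P$, and with the computation of its Laplacian. The equation is differentiated once instead of twice. Moreover, nothing has to be guessed, since the tensor and the weight can both be read off \eqref{LambdaStar}.
\end{Rem}

\section{Proof of Proposition~\texorpdfstring{\ref{Prop:Endpoint}}{2}}\label{Sec:Endpoint}

Let $\lambda=\lambda_\star>0$. For an arbitrary smooth function $w$, set
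\[
E[w]:=-\,\tfrac12\,\Delta w+\lambda-e^w\,,\qquad\psi[w]:=\big(\Delta w+\tfrac12\,|\nabla w|^2\big)\,e^{-w/2}\,.
\]
Up to a factor, $\psi$ is the multiplier used in \cite{DEJ}. If we keep the error $E[w]$ in \eqref{Key}, we get
\[
\Div\T[w]=\Ric\,\nabla w-\lambda\,\nabla w-\nabla E[w]+E[w]\,\nabla w\,.
\]
Testing against $e^{-w/2}\,\nabla w$, and integrating the term $\nabla E[w]$ by parts as well, gives
\[
\iM{\Big[\|\T[w]\|^2+\Ric(\nabla w,\nabla w)-\lambda\,|\nabla w|^2\Big]\,e^{-w/2}}=-\iM{E[w]\,\psi[w]}\,.
\]
This quantity is nonnegative by \eqref{LambdaStar}. Let $u$ be a non-constant solution of \eqref{EL}. As $E[u]=0$, the right-hand side is minimal at $w=u$, and its first variation there is
\[
\iM{\big(\tfrac12\,\Delta\varphi+e^u\,\varphi\big)\,\psi[u]}=0\quad\forall\,\varphi\in C^\infty(\M)\,.
\]
Hence $\Delta\psi[u]+2\,e^u\,\psi[u]=0$. Since $e^u\,\psi[u]=2\,\Delta(e^{u/2})$, the function
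\[
\psi[u]+4\,e^{u/2}=\big(2\,\lambda+2\,e^u+\tfrac12\,|\nabla u|^2\big)\,e^{-u/2}=2\,P
\]
is harmonic, and therefore constant. Here $P$ is the function in \eqref{P}.

We now conclude as is usual for $P$-functions (see for instance \cite{Wang21}). By \eqref{EL},
\[
0=2\,e^{u/2}\,\nabla P=\mathrm Hu\,\nabla u-\big(\tfrac12\,\Delta u+\tfrac14\,|\nabla u|^2\big)\,\nabla u=\T[u]\,\nabla u\,.
\]
A symmetric trace free $2\times2$ matrix with a nontrivial kernel is zero. So $\T[u]$ vanishes on the closure of $\{\nabla u\neq0\}$. It also vanishes on the complement of this closure, where $u$ is locally constant. Thus $v=e^{-u/2}$ satisfies $\mathrm Lv=-\frac12\,v\,\T[u]=0$, and by \eqref{P} the non-constant function $f:=v-P/(2\lambda)$ solves
\[
\mathrm Hf=-\,\lambda\,f\,g\,.
\]
By Obata's theorem \cite{Obata62}, a complete connected manifold of dimension at least two which carries a non-constant solution of this equation, with $\lambda>0$, is isometric to the round sphere of curvature $\lambda$.\qed

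\section{Proof of Corollary~\texorpdfstring{\ref{Cor:Onofri}}{3}}\label{Sec:Onofri}

Let $\varphi$ be an eigenfunction for $\lambda_1$. The first identity in \eqref{Div}, tested against $\nabla\varphi$, shows that
\[
\iM{\Big[\|\mathrm L\varphi\|^2+\Ric(\nabla\varphi,\nabla\varphi)\Big]}=\frac{\lambda_1}2\iM{|\nabla\varphi|^2}\,.
\]
Taking $u=\varepsilon\,\varphi$ in \eqref{LambdaStar} and letting $\varepsilon\to0$, we obtain $\lambda_\star\le\lambda_1/2$.

The next step is the standard variational argument, also used in \cite{DEJ}. Adding a constant to $u$ leaves $\mathcal F_\lambda[u]$ unchanged, so we work with functions of mean zero. For these, the Moser-Trudinger inequality on closed surfaces (see L.~Fontana, \cite{Fontana}) provides a constant $C=C(\M,g)$ such that
\begin{equation}\label{MT}
\log\left(\iM{e^u}\right)\le\frac1{16\pi}\iM{|\nabla u|^2}+C\,.
\end{equation}
Let $0<\lambda<4\pi$. By \eqref{MT}, $\mathcal F_\lambda$ is coercive. It is weakly lower semicontinuous, by Rellich's theorem and \eqref{MT} applied to $2u$. It therefore has a minimizer, which solves
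\begin{equation}\label{MeanField}
-\,\tfrac12\,\Delta u+\lambda=\lambda\,\frac{e^u}{\iM{e^u}}\,.
\end{equation}
Any $\mathrm H^1$ solution of \eqref{MeanField} is smooth by elliptic regularity, and solves \eqref{EL} after addition of a constant. If also $\lambda<\lambda_\star$, the minimizer is $0$ by Theorem~\ref{Thm:Rigidity}, and \eqref{Onofri} follows. The value $\lambda=\min\{4\pi,\lambda_\star\}$ is reached by continuity in $\lambda$.

Assume finally that $\lambda_\star<\min\{4\pi,\lambda_1/2\}$ and that \eqref{Onofri} fails for all $\lambda>\lambda_\star$. Choose $\mu_n<4\pi$ decreasing to $\lambda_\star$, and minimizers $u_n$ of $\mathcal F_{\mu_n}$ with mean zero. Then $\mathcal F_{\mu_n}[u_n]<0$, so $u_n\not\equiv0$. By \eqref{MT}, $u_n$ is bounded in $\mathrm H^1(\M)$ and $e^{u_n}$ is bounded in $\mathrm L^2(\M)$. As $\iM{e^{u_n}}\ge1$ by Jensen's inequality, \eqref{MeanField} bounds $u_n$ in $\mathrm H^2(\M)$. A subsequence converges, uniformly and in $\mathrm H^1(\M)$, to a solution of \eqref{MeanField} with $\lambda=\lambda_\star$. The round sphere of curvature $\lambda_\star$ has $\lambda_1=2\lambda_\star$, which is excluded, so the limit is $0$ by Proposition~\ref{Prop:Endpoint}. Testing \eqref{MeanField} against $u_n$, we find along this subsequence that
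\[
\frac{\lambda_1}2\iM{u_n^2}\le\frac12\iM{|\nabla u_n|^2}=\mu_n\,\frac{\iM{u_n\,(e^{u_n}-1)}}{\iM{e^{u_n}}}=\big(\lambda_\star+o(1)\big)\iM{u_n^2}\,.
\]
This contradicts $\lambda_\star<\lambda_1/2$.\qed

\end{document}
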